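\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\QS}{\mathcal{Q}}
\newcommand{\norm}[2]{\|{#1}\|_{#2}}
\DeclareMathOperator*{\osc}{osc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Diagonal Mass Matrices for Simplicial Finite Elements of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For wave and Maxwell equations on simplicial meshes, we construct conforming polynomial finite elements with a diagonal mass matrix for every order $p$ and every dimension $n$. The construction ties a pointwise interpolant to moment conditions through a positive quadrature rule. It gives mass-lumped elements of all orders and, after an enrichment, elements whose Lagrange basis is exactly $L_2$-orthogonal. These have $O(p^n)$ nodes and degree $O(p)$, allow explicit time steps of size $h/p^2$, and produce no spurious eigenvalues.
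\end{abstract}

\section{Introduction}
Consider, on a bounded Lipschitz polyhedron $\Omega\subset\R^n$, the wave equation
\begin{equation}\label{eq:wave}
 (u_{tt},v)+(du,dv)=(f,v)\qquad\text{for all }v\in H\Lambda^k(\Omega)
\end{equation}
for a differential form $u(t)\in H\Lambda^k(\Omega)$, $0\le k<n$. Here $d$ is the exterior derivative and $H\Lambda^k$ is the space of $k$-forms $v$ with $v,dv\in L_2$. The case $k=0$ is the scalar wave equation in $H^1$, and $n=3$, $k=1$ gives Maxwell's equations in $H(\mathrm{curl})$.

Explicit time stepping requires a mass matrix that is cheap to invert. For scalar $\QS_p$-elements on rectangles, the Gau\ss--Lobatto points serve both as interpolation and as quadrature nodes. This gives a diagonal matrix for every $p$, and the resulting method is well understood, see e.g.\ \cite{LAZ}.

On a simplex $T$ one looks for nodes $X\subset T$, weights $w_x>0$ and a polynomial space $U\supset\PS_p$ with a conforming Lagrange basis on $X$, such that the rule $Q(g)=\sum_{x\in X}w_xg(x)$ fulfils
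\begin{equation}\label{eq:lump}
 Q(uq)=\int_Tuq\qquad\text{for all }u\in U,\ q\in\PS_{p-2}.
\end{equation}
Such an element is called \emph{mass-lumped}. In \cite{GMV} it was shown that \eqref{eq:lump} preserves the order of convergence for the scalar wave equation. There is no Gau\ss--Lobatto rule for $\PS_p$ itself on the triangle \cite{Hel}, so one enlarges the space by bubble functions \cite{CMV,CJRT}.

The known elements were found one at a time by solving polynomial systems. To our knowledge they reach $p=9$ on triangles \cite{LTXB,Mul} and $p=4$ on tetrahedra \cite{GMV}, while lumped edge elements on tetrahedra reach order two \cite{EJ,ER}. Arbitrary order is available with discontinuous elements or on subdivided simplices, see e.g.\ \cite{WKCS}. Whether conforming polynomial mass-lumped elements exist on the simplex for every $p$ has, as far as we know, remained open.

In this paper we prove that they exist for all $p$ and $n$ (Corollary~\ref{cor:lump}). We then go beyond \eqref{eq:lump} and construct elements with
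\begin{equation}\label{eq:orth}
 Q(uv)=\int_Tuv\quad\text{for all }u,v\in U,\qquad
 \PS_p\subset U\subset\PS_{Cp},\qquad \#X\le Cp^n,
\end{equation}
where $C$ depends only on $n$ (Theorem~\ref{thm:main}). Their \emph{exact} mass matrix is diagonal, so the Galerkin method itself is explicit. This extends to every $k$ in \eqref{eq:wave}, with the time step restriction $\Delta t\le ch/p^2$ known from cubes and without spurious eigenvalues.

Our starting point is a lemma of Franz \cite[Lemma 3.3]{Fr}. On the square it connects the Gau\ss--Lobatto interpolant $I_p$ with the interpolant $\pi_p$ defined by vertex values and by edge and cell moments, in the form $\pi_p=I_p\pi_{p+1}$. The reason is that the quadrature rule on the interpolation nodes turns each moment into a sum of point values. We use this mechanism in the opposite direction. On every face of the simplex we prescribe the point values of a polynomial \emph{and} its moments, the latter as quadrature sums of the former, and we let these conditions define the space. The main work is to meet them with degree $O(p)$ and with bounds uniform in $p$. The last step, adding interior functions to obtain orthogonality, follows an idea from wavelet theory \cite{DGH}.

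We write $\norm{\cdot}{0,D}$ for the norm of $L_2(D)$ and omit $D$ when it is the reference simplex or $\Omega$. In Sections \ref{sec:nodes} and \ref{sec:interp}, generic constants $c,C>0$ depend only on $n$, and $a\sim a'$ means $ca\le a'\le Ca$.

Section~\ref{sec:nodes} provides the nodes and the quadrature rule. The interpolant is built in Section~\ref{sec:interp} and made orthogonal in Section~\ref{sec:orth}. In Section~\ref{sec:conv} we analyse the resulting method for \eqref{eq:wave}. Section~\ref{sec:ex} closes with variants that have few nodes.

\section{The Nodes and a Quadrature Rule}\label{sec:nodes}
Let $T=T^n$ be the unit simplex with barycentric coordinates $\lambda_0=1-\sum_jx_j$ and $\lambda_j=x_j$, facets $F_j=\{\lambda_j=0\}$ and bubble function $b=\lambda_0\cdots\lambda_n$. We identify each facet, including its measure, with $T^{n-1}$. The simplex $T^0$ is a point of measure one. \emph{Symmetric} means invariant under all permutations of the barycentric coordinates.

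\begin{defn}\label{def:el}
A \emph{nodal element of order} $p\ge1$ consists of a finite set $X\subset T$ and a polynomial space $U\supset\PS_p$ with two properties.
\begin{enumerate}
\item The map $u\mapsto u|_X$ is a bijection from $U$ onto $\R^X$.
\item There are a symmetric set $X'\subset T^{n-1}$ and a symmetric linear map $L'$ such that $X\cap F=X'$ and $u|_F=L'(u|_{X\cap F})$ for all facets $F$ and all $u\in U$.
\end{enumerate}
It is \emph{mass-lumped} if a rule $Q$ on $X$ with positive weights fulfils \eqref{eq:lump}, and \emph{orthogonal} if $Q(uv)=\int_Tuv$ for all $u,v\in U$.
\end{defn}

The second property gives conformity on every simplicial mesh. We will use the trace and Markov inequalities \cite{WH,Dit}
\begin{equation}\label{eq:inv}
 \norm{u}{0,\partial T}\le CN\norm{u}{0},\qquad
 \norm{\nabla u}{0}\le CN^2\norm{u}{0},\qquad u\in\PS_N,\ N\ge1.
\end{equation}

The map $x\mapsto y=(\sqrt{\lambda_0},\dots,\sqrt{\lambda_n})$ takes $T$ onto the positive orthant of the unit sphere $S\subset\R^{n+1}$. We regard $g\in\PS_N$ also as a polynomial of degree $2N$ on $S$ that is even in each $y_j$. With the surface measure $\sigma$ we have $dx=2^n\omega\,d\sigma$, where $\omega(y)=\prod_j|y_j|$. The regularised weight $\omega_N(y)=\prod_j(|y_j|+1/N)$ satisfies
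\begin{equation}\label{eq:omega}
 \omega(y)\le\omega_N(y)\le(1+N|y-z|)^{n+1}\omega_N(z),\qquad y,z\in S.
\end{equation}

We also need the localised kernels of \cite[Section 2.6]{DX}. For $N\ge1$ there is a univariate polynomial $k_N$ of degree at most $4N$ with $k_N(1)\ge cN^n$ such that $g(y)=\int_Sk_N(y\cdot z)g(z)\,d\sigma(z)$ for all polynomials $g$ of degree at most $2N$, and
\begin{equation}\label{eq:kernel}
 |k_N(y\cdot z)|+N^{-1}|\nabla_S\,k_N(y\cdot z)|\le CN^n(1+N|y-z|)^{-s}.
\end{equation}
Here $\nabla_S$ is the spherical gradient in $y$. Any fixed exponent $s$ is admissible, and we take $s=4n+4$.

For an integer $m\ge1$ we define the set $X$ of nodes $x_\alpha$ by
\begin{equation}\label{eq:nodes}
 \lambda_j(x_\alpha)=\frac{\alpha_j^2}{|\alpha|^2},\qquad
 \alpha\in\mathbb N_0^{n+1},\quad\alpha_0+\dots+\alpha_n=m,
\end{equation}
with the Euclidean norm $|\alpha|$. This set is symmetric, and its part on a facet is the corresponding set for $T^{n-1}$. The points $y_\alpha=\alpha/|\alpha|$ are radial projections of a uniform lattice. Hence $|y_\alpha-y_{\alpha'}|\sim|\alpha-\alpha'|/m$, and each point of the orthant lies within $C/m$ of one of them. Let $T_\alpha\subset T$ correspond to the Voronoi cell of $y_\alpha$ in the orthant. That cell has diameter at most $A/m$, with $A=A(n)$, and contains all points of the orthant within $c/m$ of $y_\alpha$. Therefore
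\begin{equation}\label{eq:mu}
 \mu_\alpha:=|T_\alpha|\sim m^{-n}\omega_m(y_\alpha)\sim m^{-2n-1}\prod_{j=0}^n(\alpha_j+1).
\end{equation}

The next two lemmas are of a known type, see \cite{MNW} and \cite[Chapters 5 and 6]{DX}. We include proofs for our nodes.

\begin{lem}\label{lem:sample}
Let $K\ge1$, $1\le N\le Km$ and $r\in\{1,2\}$. With $C_K$ depending only on $n$ and $K$ we have
\[
 \sum_\alpha\mu_\alpha\Big(\max_{T_\alpha}|g|+\frac mN\osc_{T_\alpha}g\Big)^r\le C_K\norm{g}{L_r(T)}^r,\qquad g\in\PS_N.
\]
\end{lem}
\begin{proof}
Let $g^*(y)$ be the maximum of $|g|+N^{-1}|\nabla_Sg|$ over the points of $S$ within distance $AK/N$ of $y$. The left-hand side is at most $C\int_S(g^*)^r\omega_N\,d\sigma$. The reproducing formula, \eqref{eq:kernel} and H\"older's inequality give
\[
 g^*(y)^r\le C_K\int_SN^n(1+N|y-z|)^{-s}|g(z)|^r\,d\sigma(z).
\]
Together with \eqref{eq:omega} we obtain, for measurable $G\subset S$,
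\[
 \int_G(g^*)^r\omega_N\,d\sigma\le C_K\,\eta(G)\int_S|g|^r\omega_N\,d\sigma,
\]
where
\[
 \eta(G)=\sup_{z\in S}\int_GN^n(1+N|y-z|)^{n+1-s}\,d\sigma(y).
\]
We have $\eta(S)\le C$, so it remains to replace $\omega_N$ by $\omega$ on the right. The set $G=\{\min_j|y_j|<\delta/N\}$, $\delta\le1/2$, meets a cap of radius $R/N$, $R\ge1$, in measure at most $C\delta R^{n-1}N^{-n}$. Thus $\eta(G)\le C\delta$. For small $\delta=\delta(n,K)$, the set $G$ carries at most half of $\int_S|g|^r\omega_N\,d\sigma$. Outside $G$ we have $\omega_N\le(1+1/\delta)^{n+1}\omega$.
\end{proof}

\begin{lem}\label{lem:quad}
There is $M=M(n)$ such that for $m\ge Mp$ the nodes \eqref{eq:nodes} carry a symmetric rule $Q$ that is exact on $\PS_{2p}$ and has weights $\mu_\alpha/2\le w_\alpha\le3\mu_\alpha/2$.
\end{lem}
\begin{proof}
For large $M$, Lemma~\ref{lem:sample} with $K=1$, $N=2p$ gives $\sum_\alpha\mu_\alpha\osc_{T_\alpha}g\le\frac13\norm{g}{L_1}$ on $\PS_{2p}$. This implies $\norm{g}{L_1}\le\frac32\sum_\alpha\mu_\alpha|g(x_\alpha)|$ and
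\[
 \Big|\int_Tg-\sum_\alpha\mu_\alpha g(x_\alpha)\Big|\le\frac12\sum_\alpha\mu_\alpha|g(x_\alpha)|.
\]
By the Hahn--Banach theorem the quadrature error equals $\sum_\alpha\theta_\alpha\mu_\alpha g(x_\alpha)$ with $|\theta_\alpha|\le1/2$. Put $w_\alpha=(1+\theta_\alpha)\mu_\alpha$ and average over all permutations.
\end{proof}

We now fix $m=Mp$, with an integer $M>n$ that is admissible in all dimensions up to $n$. For nodal data $a\in\R^X$, and for functions through their nodal values, we write $|a|_Q^2=Q(a^2)$. If $x_\alpha$ lies on a facet and has the weight $w_\alpha'$ in the rule of that facet, then \eqref{eq:mu} shows
\begin{equation}\label{eq:facet}
 w_\alpha\sim m^{-2}w'_\alpha.
\end{equation}

\section{Interpolation}\label{sec:interp}
We have to match three kinds of data: boundary values, values at interior nodes, and moments. Each is treated in one lemma. Define the polynomial $\chi_N$ of degree $2N-2$ by $\chi_N(\sin^2\theta)=(\sin N\theta/(N\sin\theta))^4$. On $[0,1]$ it fulfils
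\begin{equation}\label{eq:chi}
 \chi_N(0)=1,\qquad0\le\chi_N(t)\le\min\{1,(N^2t)^{-2}\},\qquad\int_0^1\chi_N^2\le2N^{-2}.
\end{equation}

\begin{lem}\label{lem:bdry}
Let $g$ be continuous on $\partial T$ and a polynomial of degree at most $N\ge1$ on each facet. Then $g$ has an extension $u\in\PS_{(2n+3)N}$ with $\norm{u}{0}\le CN^{-1}\norm{g}{0,\partial T}$.
\end{lem}
\begin{proof}
Write a polynomial $\phi$ on $F_j$ of degree at most $\nu\ge1$ as a homogeneous polynomial $\phi^H$ of degree $\nu$ in the $\lambda_i$, $i\ne j$, and set $E_j\phi=\chi_N(\lambda_j)\phi^H$. The value of $\phi^H$ at a point of $T$ is $(1-\lambda_j)^\nu$ times the value of $\phi$ at the projection of that point from the vertex opposite $F_j$. Consequently $E_j\phi$ extends $\phi$, it vanishes on $F_i$ if $\phi$ vanishes on $F_i\cap F_j$, and \eqref{eq:chi} gives $\norm{E_j\phi}{0}\le CN^{-1}\norm{\phi}{0,F_j}$.

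Starting from $u_{-1}=0$, put $u_j=u_{j-1}+E_j((g-u_{j-1})|_{F_j})$ with $\nu=(2j+1)N$, for $j=0,\dots,n$. By induction $u_j\in\PS_{(2j+3)N}$ and $u_j=g$ on $F_0,\dots,F_j$. The trace inequality \eqref{eq:inv} yields $\norm{u_j}{0}\le C\norm{u_{j-1}}{0}+CN^{-1}\norm{g}{0,F_j}$. Take $u=u_n$.
\end{proof}

\begin{lem}\label{lem:int}
For every $\delta>0$ there are $K=K(n,\delta)$ and a linear map $J:\R^X\to\PS_{Km}$ such that $Ja=0$ on $\partial T$, $Ja=a$ at the interior nodes, and $\norm{Ja}{0}\le\delta|a|_Q$.
\end{lem}
\begin{proof}
Let $N=\kappa m$ with a large integer $\kappa$. For an interior node $x_\alpha$ define
\[
 \psi_\alpha(x)=\frac{b(x)}{b(x_\alpha)}\sum_{\epsilon\in\{\pm1\}^{n+1}}\frac{k_N((\epsilon y)\cdot y_\alpha)}{k_N(1)},\qquad\epsilon y=(\epsilon_jy_j)_j.
\]
The sum is even in each $y_j$. So $\psi_\alpha\in\PS_{2N+n+1}$, and $\psi_\alpha$ vanishes on $\partial T$.

All components of $y_\alpha$ are at least $1/m$. Hence $b(x)/b(x_\alpha)\le(1+m|y-y_\alpha|)^{2n+2}$, and $|\epsilon y_\alpha-y_\alpha|\ge2/m$ unless all signs are positive. Moreover $|\epsilon y-y_\alpha|\ge|y-y_\alpha|$ for $y$ in the orthant. Now \eqref{eq:kernel} gives
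\begin{equation}\label{eq:psi}
 |\psi_\alpha(x)|\le C(1+N|y-y_\alpha|)^{-2n-2},\qquad|\psi_\alpha(x_\alpha)-1|\le C/\kappa.
\end{equation}
By \eqref{eq:mu} we have $w_{\alpha'}/w_\alpha\le C(1+|\alpha-\alpha'|)^{n+1}$. Therefore the matrix with entries $(w_{\alpha'}/w_\alpha)^{1/2}(\psi_\alpha(x_{\alpha'})-\delta_{\alpha\alpha'})$, indexed by the interior nodes, has absolute row and column sums at most $C/\kappa$. For large $\kappa$, Schur's test and a Neumann series give unique coefficients $\tilde a_\alpha$ such that $Ja:=\sum_\alpha\tilde a_\alpha\psi_\alpha$ equals $a$ at the interior nodes, and $\sum_\alpha w_\alpha\tilde a_\alpha^2\le4|a|_Q^2$.

From \eqref{eq:psi}, \eqref{eq:omega} and \eqref{eq:mu} we get $\sum_\alpha|\psi_\alpha(x)|\le C$ and
\[
 \norm{\psi_\alpha}{L_1}\le CN^{-n}\omega_m(y_\alpha)\le C\kappa^{-n}w_\alpha.
\]
The Cauchy--Schwarz inequality then yields
\[
 \norm{Ja}{0}^2\le C\sum_\alpha\tilde a_\alpha^2\norm{\psi_\alpha}{L_1}\le C\kappa^{-n}|a|_Q^2.
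\]
It remains to choose $\kappa$ large enough.
\end{proof}

Let $\Pi$ denote the $L_2(T)$-projection onto $\PS_p$.

\begin{lem}\label{lem:mom}
There is $K=K(n)$ such that for every $g\in L_2(T)$ some $z\in\PS_{Km}$ vanishes on $\partial T\cup X$ and fulfils $\Pi z=\Pi g$ and $\norm{z}{0}\le3\norm{g}{0}$.
\end{lem}
\begin{proof}
For $q\in\PS_p$ and $N=\kappa m$ put $q_0=q\prod_j(1-\chi_N(\lambda_j))$, which vanishes on $\partial T$. For $t\le1/2$, the trace inequality on the simplex $\{\lambda_j\ge t\}$ bounds the $L_2$-norm of $q$ on the slice $\{\lambda_j=t\}$ by $Cp\norm{q}{0}$. For $t>1/2$ we have $\chi_N(t)\le4N^{-4}$. With \eqref{eq:chi} it follows that
\[
 \norm{q-q_0}{0}\le\sum_j\norm{\chi_N(\lambda_j)q}{0}\le C\frac pN\norm{q}{0}\le\frac14\norm{q}{0}
\]
if $\kappa=\kappa(n)$ is large. Furthermore $|q_0|_Q\le|q|_Q=\norm{q}{0}$.

Take $J$ from Lemma~\ref{lem:int} with $\delta=1/4$ and set $Yq=q_0-J(q_0|_X)$. Then $Yq$ vanishes on $\partial T\cup X$ and $\norm{Yq-q}{0}\le\frac12\norm{q}{0}$. So $\Pi Y$ has an inverse on $\PS_p$ of norm at most $2$, and $z=Y(\Pi Y)^{-1}\Pi g$ has the required properties.
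\end{proof}

We can now connect point values and moments.

\begin{thm}\label{thm:L}
There are a constant $K_n$ independent of $p$ and a symmetric linear map $L^n:\R^X\to\PS_{K_nm}$ such that $u=L^na$ fulfils
\begin{subequations}\label{eq:L}
\begin{alignat}{2}
 u(x_\alpha)&=a_\alpha&&\text{for all nodes }x_\alpha,\label{eq:La}\\
 u|_F&=L^{n-1}(a|_F)\qquad&&\text{for all facets }F,\label{eq:Lb}\\
 \int_Tuq&=Q(aq)&&\text{for all }q\in\PS_p.\label{eq:Lc}
\end{alignat}
\end{subequations}
Moreover, $L^n(q|_X)=q$ for $q\in\PS_p$ and $\norm{L^na}{0}\le|a|_Q$ for all $a$. If $Q(aq)=0$ for all $q\in\PS_p$, then $\norm{L^na}{0}\le\frac12|a|_Q$.
\end{thm}
\begin{proof}
We use induction on the dimension with $m$ fixed, starting from $L^0a=a$. As $Q$ is exact on $\PS_{2p}$, we can split $a=q|_X+a'$, where $q\in\PS_p$ and $a'$ is $Q$-orthogonal to $\PS_p$. For the data $q|_X$, the polynomial $q$ itself solves \eqref{eq:L}.

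For the data $a'$, let $g=L^{n-1}(a'|_F)$ on each facet $F$. This function is continuous on $\partial T$, because on the intersection of two facets both definitions are given by $L^{n-2}$. The induction hypothesis and \eqref{eq:facet} give $\norm{g}{0,\partial T}\le Cm|a'|_Q$. We proceed in three steps.
\begin{enumerate}
\item Apply Lemma~\ref{lem:bdry} with $N=Km$ and an integer $K\ge K_{n-1}$. If $K$ is large, we obtain an extension $u_1$ of $g$ with $\norm{u_1}{0}\le\frac1{16}|a'|_Q$.
\item With this $K$ fixed, Lemma~\ref{lem:sample} gives $|u_1|_Q\le C|a'|_Q$. Lemma~\ref{lem:int} with a small $\delta$ provides $u_2=u_1+J(a'-u_1|_X)$, which fulfils \eqref{eq:La}, \eqref{eq:Lb} and $\norm{u_2}{0}\le\frac18|a'|_Q$.
\item Let $z$ be given by Lemma~\ref{lem:mom} for the function $u_2$. Then $u_3=u_2-z$ is orthogonal to $\PS_p$, which is \eqref{eq:Lc} for $a'$. It keeps \eqref{eq:La} and \eqref{eq:Lb}, and $\norm{u_3}{0}\le\frac12|a'|_Q$.
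\end{enumerate}
All degrees are at most $K_nm$ with $K_n$ independent of $p$. Thus \eqref{eq:L} is solvable in $\PS_{K_nm}$ for every $a$. We define $L^na$ as the solution of least $L_2$-norm. It is unique and depends linearly on $a$, and $L^n$ is symmetric because the conditions are.

For the data $q|_X$, every solution has the projection $\Pi u=q$ by \eqref{eq:Lc}. So the least one is $q$. Finally, $L^na'$ is orthogonal to $\PS_p$ and $\norm{L^na'}{0}\le\norm{u_3}{0}$, whence
\[
 \norm{L^na}{0}^2=\norm{q}{0}^2+\norm{L^na'}{0}^2\le|q|_Q^2+\tfrac14|a'|_Q^2\le|a|_Q^2.\qedhere
\]
\end{proof}

\begin{rem}
Let $Iv=L^n(v|_X)$, and let $\pi_p$ be the interpolant into $\PS_p$ defined by the vertex values and the moments against $\PS_{p-j-1}$ on the faces of dimension $j\ge1$. Since \eqref{eq:Lc} holds on every face, $\pi_pIv=\pi_pv$ for all $v\in\PS_{p+2}$. This is the simplicial counterpart of the connection in \cite{Fr}.
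\end{rem}

\begin{cor}\label{cor:lump}
For all $n,p\ge1$, the nodes \eqref{eq:nodes} and the space $U=L^n(\R^X)$ form a symmetric mass-lumped element of order $p$. It has at most $Cp^n$ nodes and degree at most $Cp$, and $c|u|_Q\le\norm{u}{0}\le|u|_Q$ for $u\in U$.
\end{cor}
\begin{proof}
The lower bound for the norm is Lemma~\ref{lem:sample}. The rest is Theorem~\ref{thm:L} and $\#X=\binom{m+n}{n}$.
\end{proof}

\section{Orthogonality by Enrichment}\label{sec:orth}
For this element the lumped mass matrix dominates the exact one. We fill the gap with functions that are invisible at the nodes and on the boundary. The same functions will exclude spurious modes. We write $U\Lambda^k$ for the $k$-forms with coefficients in $U$, and aim at the property
\begin{equation}\label{eq:closed}
 0\le k<n,\quad v\in U\Lambda^k,\quad dv=0\qquad\Longrightarrow\qquad v\in\PS_p\Lambda^k.
\end{equation}

\begin{lem}\label{lem:fill}
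Let $(X,U)$ be a nodal element of order $p$ with $U\subset\PS_N$. Let $Q$ be a positive rule on $X$ that is exact on all products $uq$ with $u\in U$, $q\in\PS_p$. Assume $\norm{u}{0}<|u|_Q$ for all nonzero $u\in U$ orthogonal to $\PS_p$. Then there is an orthogonal element $(X,\tilde U)$ of order $p$, with the same weights and traces, that fulfils \eqref{eq:closed} and $\tilde U\subset\PS_{7(N+n+2)}$.
\end{lem}
\begin{proof}
Put $\nu=N+n+2$. As $\#X<\dim\PS_{N+1}$, some nonzero polynomial in $\PS_{N+1}$ vanishes on $X$. Its product with $b$ is a polynomial $z_0\in\PS_\nu$ vanishing on $\partial T\cup X$. Let $x^\rho$ be the leading monomial of $z_0$ in the graded lexicographic order. All $\rho_i$ are positive, since $x_1\cdots x_n$ divides $z_0$.

On $U\cap\PS_p^\perp$ the form $Q(uv)-\int_Tuv$ is a scalar product by assumption. Let $u_1,\dots,u_D$ be an orthonormal basis for it. Since $D\le\dim\PS_N$, we can choose distinct multi-indices $\gamma_1,\dots,\gamma_D$, in increasing order, of total degree between $2\nu$ and $2\nu+N$. Define
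\[
 \beta_j=z_0x^{2\gamma_j}-z_0^2q_j,
\]
where $q_j\in\PS_N$ makes $\beta_j$ orthogonal to $\PS_N$. This is possible because $\int_Tz_0^2qq'$ is a scalar product on $\PS_N$. The second term has degree less than $4\nu$, so $\beta_j\in\PS_{7\nu}$ has the leading monomial $x^{\rho+2\gamma_j}$. The Gram--Schmidt process preserves all these properties, and we may assume that the $\beta_j$ are $L_2$-orthonormal.

Let $\tilde u_j=u_j+\beta_j$ and $\tilde U=\PS_p\oplus\operatorname{span}\{\tilde u_j\}$. Nodal values and traces are unchanged, so $(X,\tilde U)$ is a nodal element. It is orthogonal because, for $q\in\PS_p$,
\[
 \int_T\tilde u_jq=0=Q(\tilde u_jq),\qquad
 \int_T\tilde u_i\tilde u_j=\int_Tu_iu_j+\delta_{ij}=Q(u_iu_j)=Q(\tilde u_i\tilde u_j).
\]

The derivative $\partial_i\tilde u_j$ has the leading monomial $x^{\rho+2\gamma_j-e_i}$, of degree greater than $p$. The parities of the exponents determine $i$, and then the exponents determine $j$. Hence these derivatives are linearly independent modulo $\PS_p$. Write $v\in\tilde U\Lambda^k$ as $v=v_0+\sum_j\tilde u_j\xi_j$ with $v_0\in\PS_p\Lambda^k$ and constant forms $\xi_j$. If
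\[
 0=dv=dv_0+\sum_{i,j}\partial_i\tilde u_j\,dx_i\wedge\xi_j,
\]
then $dx_i\wedge\xi_j=0$ for all $i,j$. For $k<n$ this forces $\xi_j=0$.
\end{proof}

\begin{thm}\label{thm:main}
For all $n,p\ge1$ there is an orthogonal nodal element of order $p$ that fulfils \eqref{eq:closed} and
\[
 \PS_p\subset U\subset\PS_{Cp},\qquad\#X\le Cp^n,
\]
where $C$ depends only on $n$.
\end{thm}
\begin{proof}
By \eqref{eq:Lc} and the last assertion of Theorem~\ref{thm:L}, the element of Corollary~\ref{cor:lump} satisfies the assumptions of Lemma~\ref{lem:fill} with $N=K_nMp$.
\end{proof}

Now let $\mathcal T_h$ be a conforming simplicial mesh of $\Omega$. We carry this element to each cell $\tau$ by any affine bijection, call the resulting space $U_\tau$, and set
\[
 V_h=\{v\in H\Lambda^k(\Omega):v|_\tau\in U_\tau\Lambda^k\text{ for all }\tau\in\mathcal T_h\}.
\]
It contains the standard space $W_h$ of conforming piecewise $\PS_p\Lambda^k$-forms. For $n=3$, $k=1$ the latter is N\'ed\'elec's space of the second kind.

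\begin{cor}\label{cor:basis}
The space $V_h$ has an $L_2(\Omega)$-orthogonal basis in which every function is supported on the cells containing a single node. For $k=0$ it is the Lagrange basis.
\end{cor}
\begin{proof}
Let $\varphi_x^\tau$ be the Lagrange function of the node $x$ on $\tau$. For $v\in V_h$ define $v^x=\varphi_x^\tau\,v|_\tau(x)$ on the cells $\tau\ni x$, and $v^x=0$ elsewhere. Then $v=\sum_xv^x$.

Consider an interior facet $F$. If $x\notin F$, then $v^x$ vanishes on $F$ from both sides by Definition~\ref{def:el}. If $x\in F$, the two Lagrange functions agree on $F$, and so do the traces on $F$ of the two constant forms $v|_\tau(x)$. Thus $v^x\in V_h$.

Hence $V_h$ is the sum of the spaces $\{v^x:v\in V_h\}$, which are mutually orthogonal by \eqref{eq:orth}. Each has dimension at most $\binom nk$ times the number of cells containing $x$, and dimension one if $k=0$. Choose an orthogonal basis in each of them.
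\end{proof}

\section{Convergence Analysis}\label{sec:conv}
Let the meshes be shape-regular, with largest and smallest cell diameters $h$ and $h_{min}$. We write $\norm{v}{d}^2=\norm{v}{0}^2+\norm{dv}{0}^2$ and denote by $R$ the orthogonal projection onto $V_h$ in this norm. With $t_j=j\Delta t\le t_*$ and $\delta^2v^j=(v^{j+1}-2v^j+v^{j-1})/\Delta t^2$, the leapfrog scheme for \eqref{eq:wave} reads
\begin{equation}\label{eq:leap}
 (\delta^2u_h^j,v)+(du_h^j,dv)=(f(t_j),v)\qquad\text{for all }v\in V_h.
\end{equation}
For simplicity we start with $u_h^j=Ru(t_j)$, $j=0,1$. By Corollary~\ref{cor:basis}, no linear system has to be solved in \eqref{eq:leap}.

\begin{thm}\label{thm:leap}
There is $c_0>0$, depending only on $n$ and the shape regularity, such that for $\Delta t\le c_0h_{min}p^{-2}$ we have
\[
 \max_j\norm{u_h^j-Ru(t_j)}{d}\le C\max_{t\le t_*}\big(\Delta t^2\norm{\partial_t^4u}{0}+\norm{u-Ru}{0}+\norm{(u-Ru)_{tt}}{0}\big),
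\]
where $C$ depends only on $t_*$.
\end{thm}
\begin{proof}
Since $U\subset\PS_{Cp}$, scaling and \eqref{eq:inv} give $\norm{dv}{0}\le Cp^2h_{min}^{-1}\norm{v}{0}$ on $V_h$. Choose $c_0$ such that $\Delta t\norm{dv}{0}\le\norm{v}{0}$. The differences $\theta^j=u_h^j-Ru(t_j)$ solve \eqref{eq:leap} with $f(t_j)$ replaced by
\[
 g^j=\big(u_{tt}-\delta^2u+\delta^2(u-Ru)-(u-Ru)\big)(t_j).
\]
By Taylor's formula, $\norm{g^j}{0}$ is bounded by the maximum in the assertion.

With $D^j=(\theta^j-\theta^{j-1})/\Delta t$, the choice of $c_0$ implies
\[
 E^j:=\norm{D^j}{0}^2+(d\theta^j,d\theta^{j-1})\ge\tfrac12\big(\norm{D^j}{0}^2+\norm{d\theta^j}{0}^2\big).
\]
Testing with $\theta^{j+1}-\theta^{j-1}$ gives $E^{j+1}-E^j=\Delta t\,(g^j,D^{j+1}+D^j)$, and therefore $\sqrt{E^{j+1}}\le\sqrt{E^j}+\sqrt2\,\Delta t\norm{g^j}{0}$. Summation from $E^1=0$ and $\norm{\theta^j}{0}\le\Delta t\sum_{i\le j}\norm{D^i}{0}$ finish the proof.
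\end{proof}

For $n\in\{2,3\}$ and integers $1\le\ell\le p$, continuous piecewise polynomials of degree $p$ approximate $\phi\in H^{\ell+1}(\Omega)$ in $H^1$ with error at most $C(h/p)^\ell\norm{\phi}{H^{\ell+1}}$, where $C$ is independent of $h$ and $p$, see e.g.\ \cite{KM}. Forms with such coefficients belong to $V_h$. Theorem~\ref{thm:leap}, together with the Aubin--Nitsche argument for the second bound, thus gives the following.

\begin{cor}
Let $n\in\{2,3\}$, $1\le\ell\le p$, $u\in C^4([0,t_*];L_2)\cap C^2([0,t_*];H^{\ell+1})$ and $\Delta t\le c_0h_{min}p^{-2}$. Then, with $C$ independent of $h$, $p$ and $\Delta t$,
\[
 \norm{u(t_j)-u_h^j}{d}\le C\big(\Delta t^2+(h/p)^\ell\big).
\]
If $k=0$ and $\Omega$ is convex, then also $\norm{u(t_j)-u_h^j}{0}\le C(\Delta t^2+(h/p)^{\ell+1})$.
\end{cor}

For $k\ge1$, enlarging a finite element space can create spurious eigenvalues. Let $\zeta_1\le\zeta_2\le\dots$ be the positive eigenvalues of $(du,dv)=\zeta(u,v)$ in $H\Lambda^k(\Omega)$, counted with multiplicity. Let $\zeta_j(V_h)$ and $\zeta_j(W_h)$ be the positive Galerkin eigenvalues, and $Z_h$ the space of closed forms in $W_h$. We use two standard facts for fixed $p$ and $h\to0$, see \cite{AFW,Bof}:
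\begin{enumerate}
\item[(a)] $\zeta_j(W_h)\to\zeta_j$ for every $j$.
\item[(b)] If $y_h\in W_h$ is $L_2$-orthogonal to $Z_h$ and $\norm{dy_h}{0}$ is bounded, then a subsequence converges in $L_2$ to a form orthogonal to all closed forms.
\end{enumerate}

\begin{thm}\label{thm:eig}
The kernel of $d$ in $V_h$ is $Z_h$. For fixed $p$ and every $j$ we have $\zeta_j(V_h)\to\zeta_j$ as $h\to0$.
\end{thm}
\begin{proof}
The first assertion is \eqref{eq:closed}. As $W_h\subset V_h$ and the kernels agree, the min-max principle gives $\zeta_j(V_h)\le\zeta_j(W_h)$. By (a), $\limsup\zeta_j(V_h)\le\zeta_j$.

Let $\pi:V_h\to W_h$ be the canonical interpolant defined by moments on the subsimplices \cite{AFW}. On the reference cell, $v\mapsto v-\pi v$ vanishes on the kernel of $d$ in $U\Lambda^k$, again by \eqref{eq:closed}. Finite dimensionality and scaling yield
\[
 \norm{v-\pi v}{0}\le C_ph\norm{dv}{0},\qquad\norm{d\pi v}{0}\le C_p\norm{dv}{0},\qquad v\in V_h.
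\]
Let $v_h\in V_h$ be orthogonal to $Z_h$ with $\norm{dv_h}{0}$ bounded. Split $\pi v_h=y_h+z_h$ with $z_h\in Z_h$ and $y_h\perp Z_h$. Then $\norm{z_h}{0}^2=(\pi v_h-v_h,z_h)$, so $\norm{v_h-y_h}{0}\to0$. Hence (b) also holds for $V_h$.

Apply this to the first $j$ orthonormal eigenfunctions in $V_h$, along a sequence realising $\liminf\zeta_j(V_h)$. Their limits are orthonormal and orthogonal to all closed forms, and the derivatives converge weakly. On the span of the limits, the Rayleigh quotient is therefore at most $\liminf\zeta_j(V_h)$. The min-max principle gives $\zeta_j\le\liminf\zeta_j(V_h)$.
\end{proof}

\section{Examples with Few Nodes}\label{sec:ex}
If uniformity in $p$ is not required, the number of nodes can be made explicit. In this section the boundary nodes are those of a symmetric Lagrange element of degree $p$.

\begin{lem}\label{lem:few}
Let $Q$ be a positive rule on these boundary nodes and finitely many interior nodes, exact on $\PS_{p+l}$ with $\max\{0,p-n-1\}\le l\le p$. Then its node set $X$ carries a nodal element of order $p$ with traces in $\PS_p$, such that $Q(uq)=\int_Tuq$ for $u\in U$, $q\in\PS_l$. If $l=p$, the element can be chosen orthogonal and with property \eqref{eq:closed}.
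\end{lem}
\begin{proof}
If $v\in\PS_p$ vanishes on $X$, then $v=bq$ with $q\in\PS_{p-n-1}$, and $\int_Tbq^2=Q(vq)=0$. So $\PS_p$ embeds into $\R^X$. Take a basis of the $Q$-orthogonal complement. Interpolate each basis vector by a polynomial $u_j$ whose trace on $\partial T$ is the Lagrange interpolant of degree $p$.

Let $z_0\ne0$ be a polynomial vanishing on $\partial T\cup X$. Its polynomial multiples are dense in $L_2(T)$, because $z_0\neq0$ almost everywhere. Subtracting such a multiple makes $u_j$ arbitrarily small in $L_2$. A further small correction in $z_0^2\PS_p$ makes it orthogonal to $\PS_p$. Then $U=\PS_p\oplus\operatorname{span}\{u_j\}$ has the stated properties. For $l=p$ and sufficiently small $\norm{u_j}{0}$, Lemma~\ref{lem:fill} applies.
\end{proof}

\begin{thm}\label{thm:few}
For all $n,p\ge1$ there are a mass-lumped element with $p^n$ interior nodes and an orthogonal element with $(p+1)^n$ interior nodes, both of order $p$ and with traces in $\PS_p$. For $n=2$ and $p\ge2$ there is a mass-lumped element of order $p$ with $p^2+p+1$ nodes in total, whose edge nodes are the Gau\ss--Lobatto points.
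\end{thm}
\begin{proof}
In the coordinates $x_i=t_i\prod_{j<i}(1-t_j)$, the product of $\ell$-point Gau\ss--Jacobi rules is Stroud's conical rule \cite{Str}. It is positive, has $\ell^n$ interior nodes and is exact on $\PS_{2\ell-1}$.

We claim that $g\in\PS_{2\ell-1}$ is zero if $g$ and $\nabla g$ vanish on any such product grid. For $n=1$ this is Hermite interpolation. For $n\ge2$, fixing $t_1$ or $t_n$ at one of its grid values defines a hyperplane that contains a grid of the same type. By induction $g$ vanishes on these $2\ell$ hyperplanes, and the claim follows.

Thus the map from weights and nodes to functionals on $\PS_{2\ell-1}$ has a surjective derivative at the conical rule. Give each boundary node a small weight $\varepsilon>0$. By the implicit function theorem, a small change of the interior nodes and weights restores exactness. Lemma~\ref{lem:few} with $(\ell,l)=(p,p-1)$ and $(\ell,l)=(p+1,p)$ gives the first two elements.

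For $n=2$, apply the Gau\ss--Lobatto rule with nodes $0=s_0<\dots<s_p=1$ in both variables to $(1-t_1)g$. The resulting rule is exact on $\PS_{2p-2}$ and has Gau\ss--Lobatto nodes on all three edges. It has $p(p+1)$ nodes of positive weight, and the weight zero at the vertex $(1,0)$.

Suppose that $g\in\PS_{2p-2}$ vanishes at the nodes of positive weight and that $\nabla g$ vanishes at the interior ones. On each of the lines $t_1=s_i$ and $t_2=s_i$, $0<i<p$, it has at least $2p-1$ zeros, counted with multiplicity. So $g$ is a constant multiple of the product of $2p-2$ linear factors, none of which vanishes at $(0,0)$. As $g(0,0)=0$, we get $g=0$. We can therefore give the vertex $(1,0)$ a small positive weight and restore exactness by changing the other weights and the interior nodes. Now apply Lemma~\ref{lem:few} with $l=p-2$.
\end{proof}

Table~\ref{tab} compares these node numbers with those of elements found by individual search.

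\begin{table}[htb]
\centering
\caption{Number of nodes of mass-lumped elements of order $p$.\label{tab}}
\begin{tabular}{l|rrr|l}
 & $p=2$ & $p=3$ & $p=4$ & general $p$\\\hline
triangle, \cite{CMV,CJRT} & 7 & 12 & 18 & \\
triangle, Theorem~\ref{thm:few} & 7 & 13 & 21 & $p^2+p+1$\\
tetrahedron, \cite{GMV} & 15 & 32 & 60 & \\
tetrahedron, Theorem~\ref{thm:few} & 18 & 47 & 98 & $p^3+2p^2+2$
\end{tabular}
\end{table}

\begin{rem}
Our results are existence theorems, and we have not computed the elements. The constant in Theorem~\ref{thm:main} is not optimised and may be large. For the elements of Theorem~\ref{thm:few} we prove no time step bound that is explicit in $p$, and Theorem~\ref{thm:eig} is not claimed uniformly in $p$. As in \cite{GMV}, the enrichment need not consist of all bubble functions up to a given degree. Only the element of Corollary~\ref{cor:lump} is claimed to be symmetric in the interior, which conformity does not require.
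\end{rem}

\end{document}
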